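\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\uR}{\underline{R}}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\cro}{{\times}}
\newcommand{\cir}{{\circ}}
\newcommand{\pl}{{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Mixed tensors of $GL(m|n)$ without arc algebras}
\author{Claude}
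\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heidersdorf's theorem on the indecomposable summands $R(\lambda)$ of the mixed tensor powers of the standard representation of $GL(m|n)$. The module $R(\lambda)$ has Loewy length $2d(\lambda)+1$, and the irreducible and the projective summands are classified by explicit bijections. The proof uses Kac modules, translation functors and the Casimir element, and needs neither arc algebras nor gradings. It also yields the socle of $R(\lambda)$, its rigidity, and the relation with Kostant modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the standard representation of the general linear supergroup $GL(m|n)$, $m\ge n$, over an algebraically closed field $\Bbbk$ of characteristic zero. By a mixed tensor we mean an indecomposable direct summand of some $V^{\otimes r}\otimes(V^\vee)^{\otimes s}$. The purpose of this article is to determine the Loewy structure of these modules by elementary means.

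For $s=0$ they are irreducible \cite{BR,S}. In general they come from the indecomposable objects of Deligne's category $\uRep(GL_{m-n})$, and Comes and Wilson \cite{CW} used this to label them as $R(\lambda)$, with $\lambda$ an $(m|n)$-cross bipartition. Brundan and Stroppel \cite{BS5} found their socles. Heidersdorf \cite{H} then computed their Loewy lengths and decided which of them are irreducible or projective.

Heidersdorf's proof is carried out for modules over Khovanov's arc algebra. It rests on the equivalence between these modules and representations of $GL(m|n)$ \cite{BS4}, on the identification of $R(\lambda)$ with the image of the trivial module under a diagrammatic functor \cite{BS5}, and on graded multiplicity formulas and Koszulity \cite{BS2}. The later treatments known to us keep this framework. Hirota \cite{Hi} rederives the arc algebra description of mixed tensors from the uniqueness of tensor product categorifications, and Heidersdorf, Nehme and Stroppel \cite{HNS} prove the orthosymplectic analogue with arc algebras of type B.

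None of this is used here. Our inputs are the basic facts on Kac modules and central characters listed in section \ref{sec:rep}, and the definition of the indecomposable objects of Deligne's category.

\subsection{Main results}
In section \ref{sec:bip} we recall the numbers $d(\lambda)$ and $k(\lambda)$ attached to a bipartition, and give a direct rule for a highest weight $\lambda^\dagger$. The following contains the main theorem of \cite{H}.

\begin{thm}[see \ref{cross}, \ref{structure}, \ref{rigid}, \ref{thetan}, \ref{theta0}]\label{main}
The module $R(\lambda)$ is nonzero if and only if $k(\lambda)\le n$, that is, if and only if $\lambda$ is $(m|n)$-cross. For such $\lambda$ the following hold.
\begin{enumerate}
\item $R(\lambda)$ has Loewy length $2d(\lambda)+1$. It is rigid, with top and socle $L(\lambda^\dagger)$.
\item $R(\lambda)$ is irreducible if and only if $d(\lambda)=0$, and projective if and only if $k(\lambda)=n$.
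\item Every indecomposable projective module is a mixed tensor. The rule $\lambda\mapsto\lambda^\dagger$ gives a bijection $\theta_n$ from the bipartitions with $k(\lambda)=n$ to the projective covers of the irreducible modules, and a bijection $\theta_0$ from the cross bipartitions with $d(\lambda)=0$ to the irreducible mixed tensors. Both have explicit inverses.
\end{enumerate}
\end{thm}

The second theorem of \cite{H} follows with little extra work.

\begin{thm}[see \ref{kostant}, \ref{ext}]
The Kostant modules are exactly the Berezin twists of the irreducible mixed tensors. If $L(\mu)$ is a Kostant module, then $\sum_j q^j\dim\Ext^j(K(\kappa),L(\mu))$ equals $q^{l(\kappa,\mu)}$ for $\kappa\le\mu$ and is zero otherwise.
\end{thm}

The proof has two steps. First, translation out of a wall raises the Loewy length of a module with irreducible top by exactly two (proposition \ref{layers}). We write down the radical filtration of the translated module with the help of the Casimir element, and its layers are semisimple for reasons of parity. This replaces the Koszul grading. Second, the boxes of $\lambda$ can be removed in such an order that $R(\lambda)$ arises from an irreducible module by equivalences and $d(\lambda)$ translations out of a wall (section \ref{sec:socle}).

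Several ingredients are known, and we reprove them in order to show the whole argument. Lemma \ref{simple} and proposition \ref{proj} go back to Brundan \cite{B}, as does the method of reaching all projectives from typical ones; see also \cite{K,CR}. Lemma \ref{middle} is a special case of \cite[Theorem 4.11]{BS2}. Lemma \ref{bipartite} follows from the description of $\Ext^1$ in \cite{MS}; see also \cite{G}. Translation functors for walled Brauer algebras and for Deligne's category appear in \cite{CD,BS5,E}. The idea of following Loewy lengths through translation functors is due to Irving \cite{I} and Irving--Shelton \cite{IS}, in category $\mathcal O$. The filtration in proposition \ref{layers} resembles Deligne's relative monodromy filtration \cite[1.6]{D}. As far as we know, the proof of that proposition and the resulting route to theorem \ref{main} are new.

\section{Representations of $GL(m|n)$}\label{sec:rep}

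\textit{The category $\calR$.} Put $\delta=m-n$. As in \cite{H} we work in the category $\calR=\calR_{m|n}$ of finite-dimensional representations on which $\operatorname{diag}(1_m,-1_n)$ acts as the parity operator. It contains $V$ and $V^\vee$, and every representation is the sum of an object of $\calR$ and the parity shift of another. For $\nu=(\nu_1,\dots,\nu_m|\nu_{m+1},\dots,\nu_{m+n})$ in the set $X^+$ of dominant weights we have the irreducible module $L(\nu)$, the Kac module $K(\nu)$ and the projective cover $P(\nu)$. The graded dual $M\mapsto M^*$ is an exact duality which fixes the irreducible modules and commutes with tensor products. We write $[M]$ for the class of $M$ in the Grothendieck group. A module is rigid if its radical and socle filtrations agree.

\smallskip
\textit{Weight diagrams.} Following \cite{BS4}, put
\[
I_\times(\nu)=\{\nu_j-j+1 \mid 1\le j\le m\},\qquad
I_\circ(\nu)=\{j-m-\nu_{m+j}\mid 1\le j\le n\}.
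\]
A vertex $a\in\Z$ is labelled $\dn$ if it lies in both sets, $\cro$ or $\cir$ if it lies only in the first or only in the second, and $\up$ otherwise. This identifies $X^+$ with the diagrams having $r$ labels $\dn$, $m-r$ crosses and $n-r$ circles for some $r$, the atypicality. The \emph{core} of $\nu$ is the function $\gamma$ on $\Z$ which is $1$ at the crosses, $-1$ at the circles and $0$ elsewhere.

Vertices labelled $\dn$ or $\up$ are called \emph{plain}. We number them consecutively by their \emph{reduced position}
\[
\bar a=a-\#\{\text{crosses and circles to the left of }a\}.
\]
Read $\dn$ as a left bracket and $\up$ as a right bracket. The matched pairs are the \emph{cups}, and the unmatched plain vertices are \emph{free}.

\smallskip
\textit{Standard facts.} We use the following; see \cite[\S4]{B}, \cite[\S2]{BS4} and \cite{Z}.
\begin{itemize}
\item[(F1)] Weights with different cores have different central characters. Hence $\calR=\bigoplus_\gamma\calR_\gamma$, where the block $\calR_\gamma$ consists of the modules whose composition factors have core $\gamma$. (It is zero if no weight has core $\gamma$.)
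\item[(F2)] $P(\nu)$ has a filtration by Kac modules with $K(\nu)$ on top. Every other factor $K(\kappa)$ satisfies $\kappa_1+\dots+\kappa_m>\nu_1+\dots+\nu_m$; that is, the positions of its $\dn$'s have a larger sum.
\item[(F3)] $V\otimes K(\nu)$ has a filtration by Kac modules, one for each way of moving an element of $I_\times(\nu)$ one step to the right, or an element of $I_\circ(\nu)$ one step to the left, onto a vertex outside that set. The factors of the first kind are at the bottom. The factors of $V^\vee\otimes K(\nu)$ are given by the opposite moves.
\end{itemize}
Fact (F3) is the Pieri rule for $GL(m)\times GL(n)$. The classes $[K(\nu)]$ are linearly independent, so by (F2) a projective module is determined by its class. A typical weight is alone in its block, whence $L(\nu)=K(\nu)=P(\nu)$.

\smallskip
\textit{The Casimir element.} Let $C=\sum(-1)^{|b|}e_{ab}e_{ba}$ and $\Omega=\sum(-1)^{|b|}e_{ab}\otimes e_{ba}$. On a tensor product $C$ acts as $C\otimes1+1\otimes C+2\Omega$. On $V$ and $V^\vee$ it acts as $\delta$. The operator $\Omega$ is the signed flip on $V\otimes V$ and on $V^\vee\otimes V^\vee$, and minus the contraction on $V\otimes V^\vee$. On $L(\nu)$ the element $C$ acts by $(\nu,\nu+2\rho)$, which in terms of the core is
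\[
c(\gamma)=\text{const}+\textstyle\sum_a\gamma(a)\,a(a+\delta-1).
\]
On $\calR_\gamma$ we put
\[
x=C-c(\gamma).
\]
It is a nilpotent endomorphism of every module, it commutes with all morphisms, and it vanishes on semisimple modules.

\smallskip
\textit{Translation functors.} Let $\alpha_i$ be the function which is $1$ at $i+1$, $-1$ at $i$ and $0$ elsewhere. By (F3), for $M\in\calR_\gamma$ we have
\[
V\otimes M=\bigoplus_iF_iM,\qquad V^\vee\otimes M=\bigoplus_iE_iM,
\]
with $F_iM\in\calR_{\gamma+\alpha_i}$ and $E_iM\in\calR_{\gamma-\alpha_i}$. The summands are the generalized eigenspaces of $C$, because
\begin{equation}\label{eigen}
c(\gamma\pm\alpha_i)=c(\gamma)\pm(2i+\delta).
\end{equation}
The functors $F_i$ and $E_i$ are exact and biadjoint. They preserve projectives and commute with $*$. We regard a translation functor $T$ as defined on a single block, its source, and write $T'$ for its adjoint.

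Within a block, identify $[K(\nu)]$ with the product of commuting variables $v_a$ over the vertices $a$ labelled $\dn$. We name two kinds of translation functors according to the core of the source at $i,i+1$; here $\pl$ stands for a plain vertex. Their effect on Kac modules is read off from (F3).
\begin{itemize}
\item \emph{Shifts}: $F_i$ on $\cro\pl$ or $\pl\cir$, and $E_i$ on $\pl\cro$ or $\cir\pl$. Let $T\nu$ be $\nu$ with the labels at $i,i+1$ interchanged. Then $TK(\nu)=K(T\nu)$, and $T'$ is the reverse shift.
\item \emph{Openings} (translations out of a wall): $F_i$ on $\cro\cir$, and $E_i$ on $\cir\cro$. Let $T\nu$ be $\nu$ with $\dn\up$ written at $i,i+1$. On classes of Kac modules $T$ is multiplication by $v_i+v_{i+1}$. If a monomial contains exactly one of $v_i,v_{i+1}$, then $T'$ deletes that variable. It kills all other monomials.
\end{itemize}
Shifts preserve reduced positions, and they allow us to make any two consecutive plain vertices adjacent. Every atypical weight has $\dn\up$ on two consecutive plain vertices. So after shifts it has the form $T\nu$ for an opening $T$.

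\section{Bipartitions and indecomposable modules}\label{sec:bip}

\textit{The modules $R(\lambda)$.} Let $st$ be the standard object of Deligne's category $\uRep(GL_\delta)$. The endomorphism algebra of $st^{\otimes r}\otimes(st^\vee)^{\otimes s}$ is the walled Brauer algebra $B_{r,s}$. Its quotient by the diagrams with a horizontal strand is $\Bbbk[S_r\times S_s]$. So a bipartition $\lambda=(\lambda^L,\lambda^R)$ with $|\lambda^L|=r$ and $|\lambda^R|=s$ defines an irreducible $B_{r,s}$-module $S^\lambda$, inflated from the product of two Specht modules.

Let $e_\lambda\in B_{r,s}$ be a primitive idempotent with $e_\lambda S^\lambda\ne0$; it is unique up to conjugacy. Its image is denoted $\uR(\lambda)$. Every object of $\uRep(GL_\delta)$ is a finite direct sum of objects $\uR(\lambda)$ \cite[\S4]{CW}. By definition $R(\lambda)$ is the image of $\uR(\lambda)$ under the tensor functor $\uRep(GL_\delta)\to\calR_{m|n}$ sending $st$ to $V$.

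Put $|\lambda|=r+s$ and $c_\lambda=\sum(\delta+2\operatorname{cont}(b))$, summed over the boxes $b$ of both partitions. The content of a box is its column minus its row.

\begin{lem}\label{deligne}
\begin{enumerate}
\item $C-c_\lambda$ is nilpotent on $R(\lambda)$.
\item $R(\lambda)\ne0$ if $m\ge|\lambda|$.
\item If $\mu$ arises by removing a box from $\lambda^L$ (resp.\ $\lambda^R$), then $\uR(\lambda)$ is a summand of $st\otimes\uR(\mu)$ (resp.\ $st^\vee\otimes\uR(\mu)$).
\end{enumerate}
\end{lem}

\begin{proof}
(1) On the mixed tensor power, $C$ acts as $z=(r+s)\delta+2\sum_{a<b}\Omega_{ab}\in B_{r,s}$. The contractions kill $S^\lambda$, and the sum of the transpositions acts on it by the sum of the contents. So $e_\lambda(z-c_\lambda)e_\lambda$ kills $e_\lambda S^\lambda$. It is therefore a non-unit of the local algebra $e_\lambda B_{r,s}e_\lambda$, hence nilpotent.

(2) Bending $s$ strands turns the walled Brauer diagrams into the permutations of $V^{\otimes(r+s)}$. These act linearly independently on a product of $r+s$ distinct even basis vectors. So $B_{r,s}$ acts faithfully.

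(3) By the branching rule for symmetric groups, the idempotent obtained by adding a strand to $e_\mu$ does not kill $S^\lambda$. So one of its primitive summands is conjugate to $e_\lambda$.
\end{proof}

\textit{The diagram of a bipartition.} Put
\[
I_\wedge(\lambda)=\{\lambda^L_j-j+1\mid j\ge1\},\qquad
I_\vee(\lambda)=\{j-\delta-\lambda^R_j\mid j\ge1\}.
\]
A vertex is labelled $\cro$ if it lies in both sets, $\up$ or $\dn$ if it lies only in the first or only in the second, and $\cir$ otherwise. The diagram does not depend on $n$ once $\delta$ is fixed. Counting the elements of the two sets shows that a labelling which is $\up$ far to the left and $\dn$ far to the right comes from a (unique) bipartition if and only if $\#\cro-\#\cir=\delta$ and
\begin{equation}\label{charge}
\#\{a>-N\mid a\text{ is labelled }\up\text{ or }\cro\}=N\qquad\text{for all large }N.
\end{equation}

Cups and free vertices are defined as before. The free vertices read $\cdots\up\up\dn\dn\cdots$, and none of them lies inside a cup. Let $d(\lambda)$ be the number of cups (they are drawn as caps in \cite{H}), and let
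\[
k(\lambda)=d(\lambda)+\#\cir.
\]
If $k(\lambda)\le n$, define $\lambda^\dagger$ by the following rule:
\begin{center}
\emph{turn the last $n-k(\lambda)$ free $\up$'s into $\dn$'s, and all free $\dn$'s into $\up$'s.}
\end{center}
The result has $n-\#\cir$ labels $\dn$ and $\delta+\#\cir$ crosses, so it is the diagram of a weight in $X^+$.

A bipartition is $(m|n)$-cross if $\lambda^L_{p+1}+\lambda^R_{q+1}\le n$ for some $p,q\ge0$ with $p+q=m$. The next observation is from \cite[\S8]{BS5}.

\begin{lem}\label{cross}
$\lambda$ is $(m|n)$-cross if and only if $k(\lambda)\le n$.
\end{lem}

\begin{proof}
Let $f(t)=\#\{a\in I_\wedge\mid a>t\}+\#\{a\in I_\vee\mid a\le t\}$. Every cross and every cup contributes at least $1$ to $f(t)$. If $t$ is the last free $\up$, each contributes exactly $1$ and nothing else contributes. So $\min f=d(\lambda)+\#\cro=k(\lambda)+\delta$. This is at most $m$ if and only if $\lambda^L_{p+1}-p\le t<q+1-\delta-\lambda^R_{q+1}$ for some $t$ and some $p+q=m$. That is the cross condition.
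\end{proof}

\begin{lem}\label{box}
Let $|\lambda|>0$. For some $i$ the labels of $\lambda$ at $i,i+1$ occur in the table
\[
\begin{array}{c|cccc|c|cc}
 &\multicolumn{4}{c|}{\mathrm{(A)}}&\mathrm{(B)}&\multicolumn{2}{c}{\mathrm{(C)}}\\ \hline
\lambda&\cir\up&\dn\cro&\dn\cir&\cro\up&\dn\up&\cir\cro&\cro\cir\\
\mu&\up\cir&\cro\dn&\cir\dn&\up\cro&\cro\cir&\up\dn&\up\dn\\
\Theta&F_i&F_i&E_i&E_i&F_i&F_i&E_i
\end{array}
\]
where in case \textup{(C)} all $\up$'s of $\lambda$ lie to the left of $i$ and all $\dn$'s to the right. Let $\mu$ be given by the indicated change of these two labels. If $\Theta=F_i$, then $\mu$ arises by removing a box from $\lambda^L$, and $c_\lambda=c_\mu+(2i+\delta)$. If $\Theta=E_i$, it arises by removing a box from $\lambda^R$, and $c_\lambda=c_\mu-(2i+\delta)$.
\end{lem}

\begin{proof}
If (A) and (B) do not occur, then only $\up$ can precede $\up$ and only $\dn$ can follow $\dn$. So $\lambda=\cdots\up\up\,w\,\dn\dn\cdots$ for a word $w$ in $\cro$ and $\cir$. Both letters occur in $w$, since otherwise $I_\wedge$ and $I_\vee$ would be half-lines and $\lambda$ would be empty. This gives (C).

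In the columns with $F_i$, an element of $I_\wedge$ moves from $i+1$ to $i$, which removes a box of content $i$ from $\lambda^L$. In those with $E_i$, an element of $I_\vee$ moves from $i$ to $i+1$, which removes a box of content $-i-\delta$ from $\lambda^R$.
\end{proof}

\section{Translation of irreducible and projective modules}

\begin{lem}\label{classes}
Let $S$ be a composite of translation functors, with adjoint $S'$. If $[S'SM]=h[M]$ holds for all Kac modules $M$ in the source, then it holds for all $M$ in the source. In particular shifts are equivalences, and $[T'TM]=2[M]$ for an opening $T$.
\end{lem}

\begin{proof}
By (F2) the identity holds for every projective $P$, so $S'SP\cong P^{\oplus h}$. Hence $\dim\Hom(P,S'SM)=\dim\Hom(S'SP,M)=h\dim\Hom(P,M)$, which is the claim.

For an opening $h=2$, and for a shift $T$ we have $h=1$. In the latter case $T$ and $T'$ kill no nonzero module. So the unit of the adjunction is injective and the counit is surjective, and both are bijective by comparing lengths.
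\end{proof}

The next lemma is the source of all non-semisimplicity. Its proof is a form of the degenerate affine Hecke relation of \cite{AS}.

\begin{lem}\label{nonzero}
If $T$ is an opening and $L$ is irreducible, then $x\ne0$ on $TL$.
\end{lem}

\begin{proof}
Put $W=V$ and $Y=F_iF_iL$ if $T=F_i$. Put $W=V^\vee$ and $Y=E_iE_iL$ if $T=E_i$. Let $\gamma_0,\gamma_1,\gamma_2$ be the cores of $L,TL,Y$. On classes of Kac modules the twofold translation and its adjoint both interchange the labels at $i,i+1$ and multiply by $2$. So $Y\ne0$ by lemma \ref{classes} with $h=4$. Since the $\alpha_j$ are linearly independent, $Y$ is the whole component of $W\otimes W\otimes L$ in $\calR_{\gamma_2}$. It is therefore stable under the flip $\sigma=\Omega_{12}$.

Suppose $x=0$ on $TL$. Then $\Omega$ acts on $TL\subset W\otimes L$ by the scalar $\omega=\frac12(c(\gamma_1)-c(\gamma_0)-\delta)$. Hence $\Omega_{23}$ acts on $Y\subset W\otimes TL$ by $\omega$, and so does $\Omega_{13}=\sigma\Omega_{23}\sigma$. Using \eqref{eigen} we find on $Y$
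\[
C=c(\gamma_0)+2\delta+2(\sigma+2\omega)=2c(\gamma_1)-c(\gamma_0)+2\sigma=c(\gamma_2)+2\sigma .
\]
So $x=2\sigma$ is both nilpotent and invertible on $Y$, a contradiction.
\end{proof}

\begin{lem}\label{simple}
Let $T$ be an opening.
\begin{enumerate}
\item Let $L$ be irreducible and $Y=TL$. Then $x^2Y=0$, $\soc Y=xY$ and $\rad Y=\ker x$. The module $xY\cong\tp Y$ is irreducible, $T'(xY)\cong L$, and $T'$ kills $\rad Y/\soc Y$.
\item $T'$ sends irreducible modules to irreducible modules or to zero.
\item If $M$ has irreducible top, then so has $TM$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $[T'Y]=2[L]$, so $\dim\End(Y)=\dim\Hom(L,T'Y)\le2$. As $x$ is nilpotent, $x^2Y=0$. By adjunction,
\begin{equation}\label{survive}
T'\text{ kills no nonzero submodule or quotient of }Y.
\end{equation}
In the chain $0\subset xY\subset\ker x\subset Y$ the two outer factors are isomorphic, and they are nonzero by lemma \ref{nonzero}. As $T'Y$ has length two, $T'(xY)\cong L$ and $T'(\ker x/xY)=0$.

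A nonzero proper submodule $Z\subset xY$ would give a submodule $Z$ and a quotient $xY/Z$ of $Y$. Both would survive $T'$ by \eqref{survive}, which is impossible. So $xY$ is irreducible. Since $x$ kills irreducible modules, an irreducible submodule other than $xY$ would embed in $\ker x/xY$, and an irreducible quotient other than $Y/\ker x$ would be a quotient of $\ker x/xY$. Both are excluded by \eqref{survive}.

(2), (3) Let $Q$ be irreducible with $T'Q\ne0$, and choose an irreducible $L\subset T'Q$. By adjunction $Q\cong\tp TL$, so $T'Q\cong L$ by (1). Thus $L$ determines $Q$, and $\Hom(TM,Q)=\Hom(M,L)$. Both claims follow.
\end{proof}

\begin{prop}\label{proj}
For all $\nu\in X^+$,
\[
[P(\nu)]=\prod_{\text{cups }(a,b)\text{ of }\nu}(v_a+v_b).
\]
If $T$ is a shift or an opening, then $TP(\nu)\cong P(T\nu)$, $T'L(T\nu)\cong L(\nu)$ and $\tp TL(\nu)\cong L(T\nu)$. Moreover $T'L(\kappa)=0$ if $\kappa$ is not of the form $T\nu$.
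\end{prop}

\begin{proof}
Call the product $p_\nu$. The formula holds for typical weights, and every weight is reached from a typical one by steps $\nu\mapsto T\nu$. Assume it for $\nu$. A shift carries the cups along and an opening adds the cup $(i,i+1)$, so $[TP(\nu)]=p_{T\nu}$. The module $TP(\nu)$ is projective, and its top is irreducible by lemmas \ref{classes} and \ref{simple}. The monomial of $p_{T\nu}$ with the smallest sum of indices is $[K(T\nu)]$. So $TP(\nu)\cong P(T\nu)$ by (F2).

The other claims follow by adjunction, since the multiplicity of $L(\nu)$ in $T'L(\kappa)$ is $\dim\Hom(P(T\nu),L(\kappa))$.
\end{proof}

In particular $L(\nu)$ is projective only if $\nu$ is typical.

\section{Loewy layers}

Define the \emph{parity} of $\nu$ and of $L(\nu)$ as the sum modulo $2$ of the reduced positions of the $\dn$'s. A shift preserves parity. For an opening $T$, the difference between the parities of $T\nu$ and $\nu$ does not depend on $\nu$. A module is \emph{pure} if all its composition factors have the same parity.

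\begin{lem}\label{middle}
Let $T$ be an opening. The module $U=\rad TL(\nu)/\soc TL(\nu)$ is nonzero and pure, of parity opposite to that of $T\nu$.
\end{lem}

\begin{proof}
By lemma \ref{simple} and proposition \ref{proj}, the composition factors of $U$ are those factors $L(\kappa)$ of $TL(\nu)$ for which $\kappa$ does not have $\dn\up$ at $i,i+1$. For such $\kappa$ the multiplicity is $\dim\Hom(T'P(\kappa),L(\nu))$.

We apply $T'$ to the product $p_\kappa$. If $i$ and $i+1$ are both free, the result is $0$. If just one of them lies on a cup, the factor of that cup is deleted. If they lie on two cups with other ends $a$ and $b$, then $(v_a+v_i)(v_b+v_{i+1})$ is replaced by $v_a+v_b$. In the last two cases the result is $p_{\kappa'}$, where $\kappa'$ is given by
\[
\begin{array}{c|ccc}
\kappa&\underline{\up\dn}&\underline{\dn\dn}\,w\,\up&\dn\,w\,\underline{\up\up}\\[2pt] \hline
\rule{0pt}{11pt}T\kappa'&\underline{\dn\up}&\underline{\dn\up}\,w\,\dn&\up\,w\,\underline{\dn\up}
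\end{array}
\]
Here the vertices $i,i+1$ are underlined, the plain vertices of the word $w$ are matched among themselves, and all other labels are unchanged.

So $T'P(\kappa)\cong P(\kappa')$, and $L(\kappa)$ occurs in $U$ exactly if $T\kappa'=T\nu$. In each column one $\dn$ moves by an odd number of reduced positions. This proves the claim on parity, and the first column shows that $U\ne0$.
\end{proof}

\begin{lem}\label{bipartite}
Pure modules are semisimple.
\end{lem}

\begin{proof}
We show by induction on the atypicality that $\Ext^1(L(\mu),L(\kappa))=0$ if $\mu$ and $\kappa$ have the same core and parity. For typical $\mu$ this is clear. Otherwise, after shifts, $\mu=T\nu$ for an opening $T$.

Let $0\to L(\kappa)\to X\to L(\mu)\to0$ be non-split. The module $T'L(\kappa)$ is zero or irreducible of the same parity as $T'L(\mu)=L(\nu)$. By induction $T'X\to L(\nu)$ splits. By adjunction the surjection $TL(\nu)\to L(\mu)$ then lifts to a map $TL(\nu)\to X$, which is onto because $X$ is non-split. As $TL(\nu)$ has length at least three, the kernel is nonzero and so contains the socle. Hence $L(\kappa)$ is a factor of $\rad TL(\nu)/\soc TL(\nu)$. This contradicts lemma \ref{middle}.
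\end{proof}

We note a consequence:
\begin{equation}\label{alternate}
\text{if $\tp X$ is pure, then $\tp(\rad X)$ is pure of the opposite parity.}
\end{equation}
Indeed, an irreducible quotient $(\rad X)/Z$ of the same parity as $\tp X$ would make $X/Z$ semisimple, forcing $Z\supset\rad X$.

\begin{prop}\label{layers}
Let $T$ be an opening and let $M$ have irreducible top. Put
\[
M_j=\rad^jM/\rad^{j+1}M,\qquad A_j=\tp TM_j,\qquad U_j=\rad TM_j/\soc TM_j,
\]
and let these be zero for $j<0$. Then for all $a\ge0$
\[
\rad^aTM/\rad^{a+1}TM\;\cong\;A_a\oplus U_{a-1}\oplus A_{a-2}.
\]
In particular the Loewy length of $TM$ exceeds that of $M$ by exactly two.
\end{prop}

\begin{proof}
Let $\epsilon$ be the parity of $A_0$. By \eqref{alternate} and lemma \ref{middle}, $A_j$ is pure of parity $\epsilon+j$ and $U_j$ is pure of parity $\epsilon+j+1$.

Put $N_j=T(\rad^jM)$ for $j\ge0$, so that $N_j/N_{j+1}=TM_j$. Since $T'$ sends irreducible modules to semisimple ones, every map from $N_j$ to an irreducible module kills $N_{j+1}$, by adjunction. Together with lemma \ref{simple} this gives
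\begin{equation}\label{one}
\tp N_j=A_j,\qquad N_{j+1}\subset\rad N_j=\{v\in N_j\mid xv\in N_{j+1}\}.
\end{equation}
The map $N_j\to\tp(\rad N_j)$ induced by $x$ is zero by \eqref{alternate}. Hence
\begin{equation}\label{two}
xN_j\subset\rad^2N_j.
\end{equation}
By \eqref{one}, $x$ also induces a map from $(\rad N_j)/N_{j+1}=\rad TM_j$ to $\tp N_{j+1}=A_{j+1}$. The composition factors of the source are those of $U_j$, which are killed by $T'$, and those of $A_j$, which have parity $\epsilon+j$. None of them occurs in $A_{j+1}$. So this map is zero too, and
\begin{equation}\label{three}
xN_j\cap N_{j+1}=x(\rad N_j)\subset\rad N_{j+1}.
\end{equation}

Now define
\[
G_0=N_0,\qquad G_1=\rad N_0,\qquad G_a=\rad N_{a-1}+xN_{a-2}\quad(a\ge2).
\]
By \eqref{one} and \eqref{two} this is a decreasing filtration of $TM$ with $G_a\subset\rad^aTM$. By \eqref{three}, for $a\ge2$,
\[
G_a/\rad N_{a-1}\cong xN_{a-2}/(xN_{a-2}\cap N_{a-1})\cong x(TM_{a-2})\cong A_{a-2}.
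\]
So $[G_a]=[N_{a-1}]-[A_{a-1}]+[A_{a-2}]$ for all $a\ge1$. Since $[N_{a-1}]-[N_a]=2[A_{a-1}]+[U_{a-1}]$, we obtain
\[
[G_a/G_{a+1}]=[A_a]+[U_{a-1}]+[A_{a-2}],
\]
and this also holds for $a=0$. All three terms have parity $\epsilon+a$, so $G_a/G_{a+1}$ is semisimple by lemma \ref{bipartite}. Hence $\rad^aTM\subset G_a$, and the two filtrations coincide. Finally $A_j\ne0$ whenever $M_j\ne0$, which gives the Loewy length.
\end{proof}

\section{The socle and the Loewy length of $R(\lambda)$}\label{sec:socle}

Call a module $M$ of Loewy length $\ell$ \emph{symmetric} if $M^*\cong M$ and its radical layers satisfy $M_j\cong M_{\ell-1-j}$. Shifts preserve this property. By proposition \ref{layers} so do openings, for modules with irreducible top.

\begin{thm}\label{structure}
If $k(\lambda)>n$, then $R(\lambda)=0$. If $k(\lambda)\le n$, then $R(\lambda)$ is symmetric, with top $L(\lambda^\dagger)$ and Loewy length $2d(\lambda)+1$, and it is projective if and only if $k(\lambda)=n$.
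\end{thm}

\begin{proof}
We fix $\delta$ and use induction on $|\lambda|$, for all $n\ge0$ at once. For the empty bipartition $R(\lambda)$ is the trivial module, of atypicality $n$, and $d(\lambda)=k(\lambda)=0$ and $\lambda^\dagger=0$. For $|\lambda|>0$ choose $\mu$ and $\Theta$ as in lemma \ref{box}. We first show that $\Theta R(\mu)$ has the properties claimed for $R(\lambda)$.

\emph{Cases \textup{(A)} and \textup{(B)}.} Here $k(\lambda)=k(\mu)$, so we may assume $k(\mu)\le n$. In case (A) the functor $\Theta$ is a shift and $d(\lambda)=d(\mu)$. In case (B) it is an opening and $d(\lambda)=d(\mu)+1$. In both cases the free vertices of $\lambda$ and $\mu$ correspond, so $\lambda^\dagger=\Theta\mu^\dagger$.

The claims on symmetry, top and Loewy length now follow from lemmas \ref{classes} and \ref{simple} and propositions \ref{proj} and \ref{layers}. Moreover $\Theta$ turns the projective cover $P(\mu^\dagger)\to R(\mu)$ into the projective cover $P(\lambda^\dagger)\to\Theta R(\mu)$. Since $\Theta$ is exact and kills no nonzero module, one map is bijective if and only if the other is.

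\emph{Case \textup{(C)}.} Here $d(\lambda)=d(\mu)=0$ and $k(\lambda)=k(\mu)+1$. If $k(\lambda)>n$, then either $R(\mu)=0$ or $\Theta R(\mu)$ belongs to a core with $n+1$ circles. So $\Theta R(\mu)=0$.

If $k(\lambda)\le n$, then $R(\mu)=L(\mu^\dagger)$ by induction. The last $\up$ of $\mu$ is at $i$ and $n-k(\mu)\ge1$. So $\mu^\dagger$ has $\dn\up$ at $i,i+1$, and $\mu^\dagger=T\lambda^\dagger$ for the opening $T$ with $T'=\Theta$. By proposition \ref{proj}, $\Theta R(\mu)\cong L(\lambda^\dagger)$. This module has atypicality $n-k(\lambda)$, so it is projective if and only if $k(\lambda)=n$.

\emph{Identification with $R(\lambda)$.} Decompose $st\otimes\uR(\mu)$ if $\Theta=F_i$, and $st^\vee\otimes\uR(\mu)$ if $\Theta=E_i$, into objects $\uR(\kappa)$. Let $Y$ be the sum of the summands with $c_\kappa=c_\lambda$. It does not depend on $n$, and it has $\uR(\lambda)$ as a summand by lemma \ref{deligne}(3). By lemma \ref{deligne}(1), lemma \ref{box} and \eqref{eigen}, its image in $\calR_{m|n}$ is $\Theta R(\mu)$ for every $n$.

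For large $n$ every summand of $Y$ has nonzero image by lemma \ref{deligne}(2), while $\Theta R(\mu)$ has irreducible top. Hence $Y\cong\uR(\lambda)$, and $\Theta R(\mu)\cong R(\lambda)$ for all $n$.
\end{proof}

\begin{cor}\label{rigid}
The mixed tensors are the $R(\lambda)$ with $k(\lambda)\le n$. Such a module is rigid with socle $L(\lambda^\dagger)$, and it is irreducible if and only if $d(\lambda)=0$.
\end{cor}

\begin{proof}
Each mixed tensor power is a direct sum of modules $R(\lambda)$, and these are indecomposable or zero. This gives the first claim. Let $R=R(\lambda)$ and $\ell=2d(\lambda)+1$. Since $R$ is symmetric, $\soc^jR\cong(R/\rad^jR)^*$ has the same length as its submodule $\rad^{\ell-j}R$, so the two are equal. For $j=1$ the isomorphism gives the socle. Finally, a module with irreducible top is irreducible exactly if its Loewy length is one.
\end{proof}

The proof computes all Loewy layers recursively, through proposition \ref{layers} and the table in lemma \ref{middle}.

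\begin{example}
We redo an example from \cite{H}. For $GL(4|1)$ and $\lambda=((1^4),(1))$ the vertices $-3,\dots,1$ carry $\dn\up\cro\cro\cro$, with only $\up$'s to the left and only $\dn$'s to the right. So $d(\lambda)=k(\lambda)=1$ and $\lambda^\dagger=(1,1,1,0|0)$. Case (B) gives $R(\lambda)=F_{-3}R((1^3),(1))$, an opening applied to a typical irreducible module. The middle layer comes from the first and third columns in lemma \ref{middle}. It is $L(1,1,1,1|-1)\oplus L(1,1,1,-1|1)$.
\end{example}

\section{Irreducible modules and projective covers}

It remains to invert $\lambda\mapsto\lambda^\dagger$ in the two extreme cases.

\begin{prop}\label{thetan}
The map $\theta_n\colon\lambda\mapsto\lambda^\dagger$ is a bijection from the bipartitions with $k(\lambda)=n$ to $X^+$, and $R(\lambda)=P(\lambda^\dagger)$ for these $\lambda$. The inverse turns all free $\up$'s of a weight beyond a certain point into $\dn$'s, the point being determined by \eqref{charge}.
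\end{prop}

\begin{proof}
If $k(\lambda)=n$, then $\lambda^\dagger$ has the same core and cups as $\lambda$, and all its free vertices are labelled $\up$. Conversely, let $\nu$ have atypicality $r$, and relabel its free vertices as $\cdots\up\up\dn\dn\cdots$. This does not change the cups. Moving the break between the $\up$'s and the $\dn$'s by one free vertex changes the left side of \eqref{charge} by one. So exactly one choice gives a bipartition. It has $r$ cups and $n-r$ circles, hence $k(\lambda)=n$ and $\lambda^\dagger=\nu$. The equality $R(\lambda)=P(\lambda^\dagger)$ is part of theorem \ref{structure}.
\end{proof}

\begin{prop}\label{theta0}
The map $\theta_0\colon\lambda\mapsto L(\lambda^\dagger)$ is a bijection from the cross bipartitions with $d(\lambda)=0$ to the irreducible mixed tensors. Each nonzero block contains exactly one of these. If the atypicality is $r$, its $\dn$'s have reduced positions $1-m,\dots,r-m$. The corresponding bipartition has the same core, with $\up$ at the reduced positions $\le r-m$ and $\dn$ at the others.
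\end{prop}

\begin{proof}
The plain vertices of a bipartition with $d(\lambda)=0$ read $\cdots\up\up\dn\dn\cdots$. If $t$ is its last $\up$, then \eqref{charge} says $\bar t=-\#\cro$. So there is exactly one such $\lambda$ for each core with $\#\cro-\#\cir=\delta$. It is cross if and only if $r=n-\#\cir\ge0$, that is, if and only if the block is nonzero. Then $\bar t=r-m$, and $\lambda^\dagger$ has its $\dn$'s at the last $r$ plain vertices $\le t$. Now apply corollary \ref{rigid}.
\end{proof}

This completes the proof of theorem \ref{main}.

\subsection{Kostant weights}
A weight $\mu$, and the module $L(\mu)$, are called Kostant if the cups of $\mu$ are nested. Equivalently, its $\dn$'s have consecutive reduced positions. Tensoring with the Berezinian $Ber=L(1,\dots,1|-1,\dots,-1)$ moves a diagram one step to the right. So proposition \ref{theta0} gives the following.

\begin{cor}\label{kostant}
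Every irreducible mixed tensor is a Kostant module, and so are its Berezin twists. If $\mu$ is an atypical Kostant weight with first $\dn$ at $a$, then $Ber^{1-m-\bar a}\otimes L(\mu)$ is a mixed tensor. A typical $L(\mu)$ is itself a mixed tensor. \qed
\end{cor}

Write $\kappa\le\mu$ if $\mu$ arises from $\kappa$ by moving $\dn$'s to the right, keeping the core. Let $l(\kappa,\mu)$ be the resulting increase in the sum of their reduced positions. The last statement is known \cite[\S7]{BS2}; here is a direct proof.

\begin{prop}\label{ext}
Let $\mu$ be a Kostant weight. Then $\Ext^j(K(\kappa),L(\mu))$ is one-dimensional if $\kappa\le\mu$ and $j=l(\kappa,\mu)$, and zero otherwise.
\end{prop}

\begin{proof}
We may assume that $\kappa$ and $\mu$ lie in the same atypical block. Let $t$ be the last $\dn$ of $\mu$. Suppose that $\kappa$ has $\dn\up$ at consecutive plain vertices $a<b$ with $a\ne t$, and let $\kappa^+$ have $\up\dn$ there instead. We claim that
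\begin{equation}\label{step}
\Ext^{j}(K(\kappa),L(\mu))\cong\Ext^{j-1}(K(\kappa^+),L(\mu))\qquad\text{for all }j\in\Z.
\end{equation}
After shifts we have $b=a+1$ and $\kappa=T\nu$ for the opening $T=F_a$. By (F3) there is an exact sequence $0\to K(\kappa^+)\to TK(\nu)\to K(\kappa)\to0$. As $\mu$ does not have $\dn\up$ at $a,b$, we have $T'L(\mu)=0$. So all $\Ext^j(TK(\nu),L(\mu))$ vanish, and \eqref{step} follows.

If $\kappa\not\le\mu$, then the last $\dn$ of $\kappa$ lies beyond $t$. We can move it to the right indefinitely, so all the groups vanish by \eqref{step}. By (F2) this applies to all Kac factors of the kernel of $P(\mu)\to K(\mu)$, which settles the case $\kappa=\mu$. If $\kappa<\mu$, then $l(\kappa,\mu)$ steps \eqref{step} lead from $\kappa$ to $\mu$.
\end{proof}

\end{document}
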